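\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,boxedminipage}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathrm{err}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ms}{M^{\mathrm{sg}}}
\newcommand{\Ma}{M^{\mathrm{abs}}}

\title{Beating Randomized Response Without Incoherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Principal components and least squares fits depend on a data matrix $A$ only through the lengths $\|Av\|$. When entire rows must be kept private, the known general methods for releasing these lengths have error polynomial in one of the dimensions of $A$.

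We show that the error is governed instead by the number of bits in a row. Suppose the rows come from any known set of $N$ vectors in the unit ball. We give an $(\eps,\delta)$-differentially private algorithm that outputs a matrix $B$ with $\bigl|\|Bv\|-\|Av\|\bigr|\le\tilde O((\log N)^{1/4}/\sqrt\eps)$ for all unit vectors $v$ at once. The bound does not depend on the number of columns, and assumes nothing about coherence, rank or spectral gaps. It is optimal up to the hidden factors, which are polylogarithmic in the number of rows and in $1/\delta$. A second algorithm achieves polylogarithmic error when each individual contributes a positive semidefinite matrix of arbitrary rank. This is a private counterpart of the matrix Chernoff bound. Both algorithms run in time polynomial in $N$ and the dimensions.
\end{abstract}

\section{Introduction}

Suppose a retailer keeps an $m\times n$ matrix $A$ with one row for each customer and one column for each product. Two features of this matrix are typical of personal data.
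\begin{enumerate}
\item A row is very long but has a \emph{short description}, since a customer buys few of the products on offer.
\item The sensitive object is the \emph{entire row}. Hiding one purchase does little for a customer whose other purchases are exposed.
\end{enumerate}
The retailer would like to publish a matrix $B$ that can replace $A$ in any spectral computation. Scale the rows to have length at most $1$. We say that $B$ has \emph{error $\Delta$} if
\begin{equation}\label{eq:goal}
\bigl|\,\|Bv\|-\|Av\|\,\bigr|\le\Delta\qquad\text{for every unit vector }v\in\R^n .
\end{equation}
Such a $B$ gives every singular value of $A$ to within $\Delta$. It also gives near-optimal principal subspaces of every rank, and the residual of every linear regression among the columns.

Randomized response, which here means adding Gaussian noise to each entry of $A^TA$, has error $\tilde O(n^{1/4}/\sqrt\eps)$. For unrestricted rows, a polynomial dependence on $n$ is necessary \cite{DTTZ14}. Hardt and Roth \cite{HR12} showed that randomized response can be beaten on \emph{incoherent} matrices, and named privacy for entire rows as a challenge. The work that followed has obtained increasingly sharp bounds for a few leading singular vectors in terms of coherence.

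In this paper we recover the whole spectrum and drop the coherence assumption. All we use is the first feature above, which is usually known from the format of the data.

\subsection{Our results}

Throughout, $\tilde O$ hides factors polylogarithmic in $m$ and $1/\delta$. It hides no dependence on $n$ or $N$.

\begin{theorem}[Informal version of Theorem~\ref{thm:rows}]\label{thm:inf1}
Let $X$ be a public set of $N$ vectors in the unit ball of $\R^n$. There is an $(\eps,\delta)$-differentially private algorithm which, given a matrix with at most $m$ rows from $X$, achieves with probability $9/10$ the error
\[
\Delta=\tilde O\bigl((\log N)^{1/4}/\sqrt\eps\,\bigr).
\]
It runs in time $\mathrm{poly}(N,m,n)$.
\end{theorem}

Thus $\log N$ replaces $n$ in the bound for randomized response. Real rows with at most $d$ nonzero entries can be rounded so that $\log N=O(d\log(nm))$, and the error is then $d^{1/4}/\sqrt\eps$ up to logarithms. Since $n$ does not appear in the bound, the rows may also be feature vectors of any bounded kernel on $N$ points.

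In terms of Gram matrices, \eqref{eq:goal} implies, for all $\eta\in(0,1]$ simultaneously,
\begin{equation}\label{eq:rel}
\pm(B^TB-A^TA)\preceq\eta A^TA+(2\Delta^2/\eta)I .
\end{equation}
For low rank approximation, let $\Pi_k$ be the projector onto the top $k$ right singular vectors of $B$, and let $A_k$ be the best rank $k$ approximation of $A$. We show in Section~\ref{sec:lra} that, for every $k$,
\[
\|A-A\Pi_k\|_2\le\|A-A_k\|_2+2\Delta,\qquad
\|A-A\Pi_k\|_F\le\|A-A_k\|_F+2\sqrt k\,\Delta .
\]

Our second theorem lets an individual of type $x$ contribute any matrix $0\preceq M_x\preceq I$ in place of $xx^T$. One person may now affect all $n$ directions at once.

\begin{theorem}[Informal version of Theorem~\ref{thm:psd}]\label{thm:inf2}
Fix $N$ public $n\times n$ matrices $0\preceq M_x\preceq I$. Let $M$ be the sum of the contributions of at most $m$ individuals. There is an $(\eps,\delta)$-differentially private algorithm that outputs a nonnegative combination $\widehat M$ of the $M_x$ such that, with probability $9/10$,
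\[
\Bigl|\sqrt{v^T\widehat Mv}-\sqrt{v^TMv}\Bigr|\le\frac{\mathrm{polylog}(N,n,m,1/\delta)}{\sqrt\eps}
\qquad\text{for all unit }v.
\]
It runs in time $\mathrm{poly}(N,m,n,\log(1/\delta))$.
\end{theorem}

For comparison, keep each individual with probability $\eps$ and rescale. This is not private, and the matrix Chernoff bound gives it error $O(\sqrt{\log(2n)/\eps})$. Theorem~\ref{thm:inf2} says that private synthetic data achieves the same accuracy up to logarithms. Diagonal matrices $M_x$ encode arbitrary counting queries, and edge Laplacians encode graphs. So the relative error guarantees known for these two problems \cite{PREM25,EKK26} are, up to logarithms, cases of one theorem.

As with private multiplicative weights \cite{HRo10}, our running times are polynomial in the size of the domain. For $d$-sparse rows this means $(nm)^{O(d)}$. We do not know whether the same accuracy is possible in time $\mathrm{poly}(n,m)$ for large $d$.

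\paragraph{Tracing attacks and tightness of our results.}
The additive term in \eqref{eq:rel} is $\tilde O(\sqrt{\log N}/(\eps\eta))$. Its dependence on each of $N$, $\eps$ and $\eta$ is the right one, even for sparse rows and unbounded running time.

\begin{proposition}\label{prop:lower}
Let $d\ge400^2$, $\eta\le1/100$, $\eps\le1$ and $\delta\le\eps/\sqrt d$. There is a set $X$ of $(d+1)$-sparse unit vectors with $\log|X|=O(d+\log(1/\eta))$, and an $m=O(d^{3/2}/(\eps\eta^2))$, with the following property. Suppose an $(\eps,\delta)$-differentially private algorithm, on every $A$ with $m$ rows from $X$, outputs with probability $9/10$ a symmetric $Z$ such that $\pm(Z-A^TA)\preceq\eta A^TA+tI$. Then $t=\Omega(\sqrt d/(\eps\eta))$.
\end{proposition}

The proof is in Appendix~\ref{app:lower}. Taking $\eta=1/100$ and using \eqref{eq:rel} gives $\Delta=\Omega((\log N)^{1/4}/\sqrt\eps)$ on this domain.

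\subsection{Techniques and proof overview}

\paragraph{Step 1: Finding errors privately.}
For Theorem~\ref{thm:inf1} we maintain public weights on $X$ and compare their Gram matrix with the true one. A hidden matrix $Y$ marks the directions in which the two disagree. We call $x^TYx$ the \emph{load} on $x$. The basic observation is that the influence of a row $x$ on $Y^{1/2}$ is controlled by the load on $x$. So we retire $x$ once its accumulated load reaches a constant. This enforces the bound that a coherence assumption would otherwise have to supply.

Retirement must be decided from public information. Gaussian vectors with covariance $Y+\lambda I$ reveal the loads privately, but the term $\lambda I$ would swamp them if we paid for it at every step. We therefore sample from sums of the matrices $Y$ over dyadic time intervals. Each accumulated load then involves only logarithmically many copies of $\lambda I$.

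\paragraph{Step 2: Learning from the errors.}
If most of the data survives this process, we have approximated most of the data. Otherwise, the loads give a multiplicative weights update that makes definite progress. About $\eta^{-2}\log N$ updates suffice for relative error $\eta$, and the privacy loss grows as the square root of this number.

\paragraph{Step 3: Contributions of high rank.}
When $M_x$ has high rank, $\lambda I$ alone places a large load on $x$. Theorem~\ref{thm:inf2} therefore needs a different algorithm. We express the current error as a signed combination of the $M_x$ of maximum entropy, and publish a Poisson sample of it. Strong convexity makes this combination stable in Hellinger distance. Privacy also requires each coordinate to be multiplicatively stable. To arrange this, we solve the problem on random groups of the data and take a smoothed quantile in each coordinate. Matrix concentration and convexity show that the groups nearly agree. Each round then removes a constant fraction of the mass that remains unexplained.

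\subsection{Related Work}

\subsubsection{Private matrix approximation}
Coherence bounds were introduced in \cite{HR12} and improved in \cite{HR13,HP14,dN25}. Versions for row privacy appear in \cite{NEN26,LNEN26}. The algorithm of \cite{HR12} publishes an approximation of every row, and its error contains a term $\sqrt{km}$. Like \cite{DTTZ14}, we publish information about the row space.

The projection mechanism \cite{NTZ13} also exploits a finite domain. It estimates $A^TA$ with Frobenius error $\tilde O(\sqrt{m/\eps}\,(\log N)^{1/4})$, which gives a $\Delta$ of order $m^{1/4}$. We know of no earlier bound for general domains that avoids a power of both $m$ and $n$. Work on sparse covariance estimation \cite{WX19,KPST26} assumes that the covariance matrix is sparse, which is different from sparsity of the rows.

\subsubsection{Query release}
Blum, Ligett and Roth \cite{BLR08} used sampling to prove that private synthetic data exists. Hardt and Rothblum \cite{HRo10} introduced private multiplicative weights. The PREM algorithm of Ghazi et al.\ \cite{PREM25} achieves relative error with an additive term proportional to $\sqrt{\log N}$ times the logarithm of the number of queries. Applied to a net of unit vectors, that logarithm is at least $n$. The outer structure of our first algorithm is taken from PREM.

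\subsubsection{Private graph approximation}
Blocki et al.\ \cite{BBDS12} showed that Gaussian samples with a data-dependent covariance can be private. Eli\'a\v s, Kapralov, Kulkarni and Lee \cite{EKKL20} used such samples to drive mirror descent for cuts. Fan et al.\ \cite{FLP26} gave degree-sensitive spectral bounds.

\paragraph{Comparison to recent results on cuts.}
Eli\'a\v s et al.\ \cite{EKK26} release all cuts of an $n$-vertex graph in polynomial time, with relative error $\eta$ and additive error $n\,\mathrm{polylog}(n)/(\eps\eta)$. Liu and Meng \cite{LM26} determined the optimal logarithmic factor. The algorithm of \cite{EKK26} is the closest to our first one. It combines PREM with Gaussian samples, retires edges fractionally, and charges privacy loss to retirement. It finds violations with the Max-Cut semidefinite program. Our sub-routine controls every direction for an arbitrary set of vectors. For unweighted graphs, \eqref{eq:rel} gives additive error $|U|\,\mathrm{polylog}(n/\delta)/(\eps\eta)$ on the cut defined by a vertex set $U$.

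\subsubsection{Other tools}
We use dyadic sums as in continual counting \cite{DNPR10,CSS11}, and individual privacy accounting in the spirit of \cite{GLM10,FZ21}. The quantile in Section~\ref{sec:psd} is modeled on smooth sensitivity and sample-and-aggregate \cite{NRS07}. Repeated preconditioning appears in \cite{LMP13,KLSU19}. The lower bound is a fingerprinting argument \cite{BUV14,DSS15}.

\section{Preliminaries}

The domain $X$ has $N\ge2$ elements. Each $x\in X$ has a public matrix $0\preceq M_x\preceq I$. For rows, $M_x=xx^T$. For $u\in\R^X$ put $M(u)=\sum_xu_xM_x$ and $|u|=\sum_x|u_x|$. Products of vectors in $\R^X$ are taken coordinatewise. We write $\ip{P}{Q}=\mathrm{tr}(PQ)$ for symmetric matrices, and $\pm P\preceq Q$ for $-Q\preceq P\preceq Q$.

A data set is a histogram $h\in\mathbb Z_{\ge0}^X$, so that $M(h)=A^TA$ in the case of rows. Accuracy statements assume $|h|\le m$ for a public $m\ge2$. Privacy holds for all $h$. We take $0<\eps\le1$ and $0<\delta\le1/2$, and put
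\[
\ell=\lceil\log_2m\rceil+1,\qquad \mathcal H=\{2^{-1},\dots,2^{-\ell}\}.
\]
Running times assume real arithmetic, including eigendecomposition and exact sampling. Our algorithms output weights $w\ge0$, whose error is
\[
\err(h,w)=\max_{\|v\|=1}\Bigl|\sqrt{v^TM(h)v}-\sqrt{v^TM(w)v}\Bigr| .
\]
For rows, this is the error \eqref{eq:goal} of the matrix $B$ with rows $\sqrt{w_x}\,x^T$.

\begin{definition}
Two data sets are \emph{neighboring} if they differ by adding or removing one individual. An algorithm $\mathcal A$ is \emph{$(\eps,\delta)$-differentially private} if $\Pr\{\mathcal A(h)\in O\}\le e^\eps\Pr\{\mathcal A(h')\in O\}+\delta$ for all neighboring $h,h'$ and all events $O$.
\end{definition}

Privacy is preserved by post-processing, and the parameters add under adaptive composition. If $\pi,\pi'$ are the output densities on $h,h'$, the \emph{privacy loss} is $\ln(\pi/\pi')$ evaluated at a sample from $\pi$. To prove privacy it suffices to show that, for every ordered pair of neighbors, the loss exceeds $\eps$ with probability at most $\delta$. See \cite{DR14} for these facts.

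\begin{fact}[\cite{BBG18}]\label{fact:amp}
If each individual is kept independently with probability $p$, and a $(1,\delta)$-differentially private algorithm is run on the result, then the whole procedure is $(2p,\delta)$-differentially private.
\end{fact}

\begin{fact}[Matrix Bernstein inequality \cite{Tro12}]\label{fact:bern}
Let $W_i$ be independent $n\times n$ matrices with $0\preceq W_i\preceq\sigma I$ and $\sum_i\E W_i\preceq\Lambda I$. With probability at least $1-2ne^{-t}$,
\[
\Bigl\|\sum_i(W_i-\E W_i)\Bigr\|_2\le2\sqrt{\sigma\Lambda t}+\sigma t .
\]
\end{fact}
Passing to the limit from binomial variables, the same bound holds for $M(\hat y-y)$ when $M(y)\preceq\Lambda I$ and the $\hat y_x\sim\sigma\cdot\mathrm{Poisson}(y_x/\sigma)$ are independent. We also use the standard bound $\Pr\{|\chi^2_q/q-1|>1/2\}\le2e^{-q/32}$.

The next two lemmas are routine calculations, given in Appendix~\ref{app:moments}. In both, $\gamma\ge1$.

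\begin{lemma}\label{lem:gauss}
Let $\pi,\pi'$ be the densities of $N(0,VV^T+\lambda I)$ and $N(0,V'V'^T+\lambda I)$. If $\|V-V'\|_F^2\le\lambda b$ and $b\le1/(144\gamma^2)$, then $\E_\pi(\pi/\pi')^\gamma\le e^{18\gamma^2b}$.
\end{lemma}

\begin{lemma}\label{lem:poisson}
Let $\pi,\pi'$ be products of Poisson distributions with positive means $\mu_c,\mu'_c$. If $|\ln(\mu_c/\mu'_c)|\le1/\gamma$ for all $c$, then $\E_\pi(\pi/\pi')^\gamma\le\exp\bigl(14\gamma^2\sum_c(\sqrt{\mu_c}-\sqrt{\mu'_c})^2\bigr)$.
\end{lemma}

Both algorithms handle one relative error $\eta$ at a time and then combine the results as follows.

\begin{lemma}\label{lem:combine}
Suppose we are given symmetric matrices $Z_\eta$ such that, for some unknown $\tau\ge1$,
\begin{equation}\label{eq:combine}
\pm(M(h)-Z_\eta)\preceq4\eta M(h)+(\tau/\eta)I\qquad\text{for all }\eta\in\mathcal H .
\end{equation}
From these matrices alone we can compute in polynomial time a $w\ge0$ with $\err(h,w)=O(\sqrt\tau)$.
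\end{lemma}

\begin{proof}
Minimize $\tau'\ge1$ over $w\ge0$ with $|w|\le m$, subject to \eqref{eq:combine} with $(w,\tau')$ in place of $(h,\tau)$. This is a semidefinite program for which $(h,\tau)$ is feasible, so we can find a solution with $\tau'\le2\tau$.

Fix a unit vector $v$. Let $a=v^TM(h)v$, $b=v^TM(w)v$ and $y=\sqrt a+\sqrt b\le2^\ell$. If $y\le2\sqrt\tau$, we are done. Otherwise some $\eta\in\mathcal H$ lies in $[\sqrt\tau/y,2\sqrt\tau/y]$. For this $\eta$ we have $|a-b|\le4\eta y^2+3\tau/\eta\le11y\sqrt\tau$. Dividing by $y$ completes the proof.
\end{proof}

\section{Privacy-preserving sub-routine: The spectral monitor}\label{sec:monitor}

In this section and the next, $X$ lies in the unit ball and $M_x=xx^T$. We may assume $\ln N\le m^2$, since otherwise $w=0$ has error at most $\sqrt m\le(\ln N)^{1/4}$. For $\eta\in\mathcal H$ set
\begin{gather*}
S=2^{\ell-1},\qquad \kappa=\frac\eta{2000},\qquad T=\Bigl\lceil\frac{4000\ln(Nm)}{\eta^2}\Bigr\rceil,\qquad q=\lceil C_1\ln(m/\delta)\rceil,\\
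\beta=\frac{\eps\eta}{7000\,q\ell^2\sqrt{\ln(Nm)}},\qquad \alpha=\frac{4\ell}\beta,\qquad \phi(t)=\min\{1,e^{\beta(t-\alpha)}\},\qquad \xi=16Se^{-q/32}.
\end{gather*}
The full algorithm calls the monitor $\ell T$ times for each $\eta$, which is $\mathrm{poly}(m)$ calls in total. We choose the absolute constant $C_1$ so large that, for all $\eta\in\mathcal H$,
\begin{equation}\label{eq:xi}
q\ge4\ln(2/\delta),\qquad 7S\sqrt\xi+2\xi\le\kappa/2,\qquad \xi\cdot(\text{total number of calls})\le\delta/2 .
\end{equation}

To treat errors of both signs together, we use the $2n\times2n$ block diagonal matrices
\[
P_x=xx^T\oplus xx^T,\qquad Q_x=xx^T\oplus(-xx^T).
\]
Every step in $\{1,\dots,S\}$ lies in $\ell$ dyadic intervals. Let $\mathcal D(s)$ be the usual partition of $\{1,\dots,s\}$ into at most $\ell$ dyadic intervals. The monitor is given in Figure~\ref{fig:monitor}.

\begin{figure}[ht]
\begin{boxedminipage}{\textwidth}
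{\bf Input:} Private $h\in\R^X_{\ge0}$, public $w\in\R^X_{\ge0}$, and $\eta\in\mathcal H$.
\begin{enumerate}
\item Let $X_1=X$. For $s=1,\dots,S$:
\begin{enumerate}
\item Let $E_s=\sum_{x\in X_s}\bigl((h_x-w_x)Q_x-\eta(h_x+w_x)P_x\bigr)$ and $Y_s=\phi(E_s)^2$.
\item For each dyadic interval $J$ ending at $s$, let $\Sigma_J=\sum_{t\in J}Y_t+I/\ell$, and publish $2q$ independent samples $g\sim N(0,\Sigma_J)$. Let $G_J$ be the average of $gg^T$ over the first $q$ samples, and $G'_J$ the average over the rest.
\item Let $X_{s+1}=\{x\in X_s:\sum_{J\in\mathcal D(s)}\ip{P_x}{G_J}\le6\}$.
\end{enumerate}
\item For each $x$, let $s_x$ be the last $s\le S$ with $x\in X_s$, and let $\theta_x=s_x/S$.
\item Let $\tilde f_x=\sum_{J\in\mathcal D(s_x)}\ip{Q_x}{G'_J}$, and let $\hat f_x$ be $\tilde f_x$ clipped to $[-24,24]$.
\end{enumerate}
{\bf Output:} Vectors $\theta\in[0,1]^X$ and $\hat f\in[-24,24]^X$.
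\end{boxedminipage}
\caption{The spectral monitor}\label{fig:monitor}
\end{figure}

Define the total load and the signed load on $x$ by
\[
p_x=\sum_{s\le s_x}\ip{P_x}{Y_s},\qquad f_x=\sum_{s\le s_x}\ip{Q_x}{Y_s}.
\]

\subsection{Loads and sensitivity}

The privacy analysis rests on two facts. Influence is bounded by load, and loads stay bounded.

\begin{lemma}\label{lem:sens}
Let $E$ be symmetric and $E'=E+c(Q_x-\eta P_x)$ with $|c|\le1$. Then
\[
\|\phi(E')-\phi(E)\|_F^2\le24\beta^2\ip{P_x}{\phi(E)^2}.
\]
\end{lemma}

\begin{proof}
Let $W=E'-E$ and $D=\|\phi(E')-\phi(E)\|_F$. Note that $\|W\|_2\le2$ and $W^2\preceq4P_x$. Since $\ln\phi$ is $\beta$-Lipschitz,
\[
(\phi(b)-\phi(a))^2\le\beta^2(b-a)^2(\phi(a)^2+\phi(b)^2).
\]
Let $(a_i,u_i)$ and $(b_j,v_j)$ be orthonormal eigenpairs of $E$ and $E'$. Then $u_i^TWv_j=(b_j-a_i)u_i^Tv_j$, so
\[
D^2=\sum_{i,j}(\phi(b_j)-\phi(a_i))^2(u_i^Tv_j)^2\le\beta^2\bigl(\|W\phi(E)\|_F^2+\|W\phi(E')\|_F^2\bigr).
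\]
Also $\|W\phi(E')\|_F\le\|W\phi(E)\|_F+2D$. Hence $D^2\le3\beta^2\|W\phi(E)\|_F^2+8\beta^2D^2$. As $\beta\le1/4$, this gives $D^2\le6\beta^2\ip{W^2}{\phi(E)^2}$.
\end{proof}

\begin{lemma}\label{lem:loads}
For every input and every $x\in X$, the following hold together with probability at least $1-\xi$: $p_x\le14$; $\hat f_x=\tilde f_x$; and $p_x\ge2$ if $s_x<S$.
\end{lemma}

\begin{proof}
Given the earlier samples, each of $\ip{P_x}{G_J}$ and $\ip{P_x}{G'_J}$ is a sum of two terms, one for each block. Each term is distributed as its mean times $\chi_q^2/q$. There are fewer than $2S$ intervals. So, with probability at least $1-\xi$, both quantities lie between $\frac12\ip{P_x}{\Sigma_J}$ and $\frac32\ip{P_x}{\Sigma_J}$ for all $J$. Assume this event, and let $p(s)=\sum_{t\le s}\ip{P_x}{Y_t}$. Since $\mathrm{tr}\,P_x\le2$,
\[
p(s)\le\sum_{J\in\mathcal D(s)}\ip{P_x}{\Sigma_J}\le p(s)+2 .
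\]
The element $x$ survived all steps before $s_x$, so $p(s_x-1)\le12$. As $Y_s\preceq I$, it follows that $p_x\le14$. Next, $|\tilde f_x|\le\sum_{J\in\mathcal D(s_x)}\ip{P_x}{G'_J}\le\frac32\cdot16=24$, so no clipping occurs. Finally, if $s_x<S$, then $x$ was removed at step $s_x$, and so $6<\frac32(p_x+2)$.
\end{proof}

\subsection{Accuracy of the monitor}

The next lemma says that either $w$ approximates most of $h$, or $\hat f$ correlates with $h-w$.

\begin{lemma}\label{lem:monitor}
Let $R=\frac1S\sum_s(\lambda_{\max}(E_s)-\alpha)_+$. Then
\begin{gather}
\pm M(\theta h-\theta w)\preceq\eta M(\theta h+\theta w)+(\alpha+R)I,\label{eq:mon1}\\
\E\bigl[SR+2\eta\ip h{1-\theta}\bigr]\le\E\ip{h-w}{\hat f}+\kappa(|h|+|w|).\label{eq:mon2}
\end{gather}
\end{lemma}

\begin{proof}
We have $\frac1S\sum_sE_s\preceq(\alpha+R)I$. The two diagonal blocks of this inequality are \eqref{eq:mon1}.

For \eqref{eq:mon2}, exchange the order of summation to get
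\[
\sum_s\ip{Y_s}{E_s}=\ip{h-w}f-\eta\ip{h+w}p .
\]
The quantity $\ip{Y_s}{E_s}$ is the sum of $t\phi(t)^2$ over the eigenvalues $t$ of $E_s$. The positive eigenvalues contribute at least $(\lambda_{\max}(E_s)-\alpha)_+$. For $t<0$ we have $\phi(t)^2\le e^{-8\ell}$, and the trace norm of $E_s$ is at most $3(|h|+|w|)$. Since $3Se^{-8\ell}\le\kappa/2$, we obtain
\begin{equation}\label{eq:true}
SR+\eta\ip hp\le\ip{h-w}f+\tfrac\kappa2(|h|+|w|).
\end{equation}
Lemma~\ref{lem:loads} gives $\E p_x\ge2\Pr\{s_x<S\}-2\xi\ge2\E(1-\theta_x)-2\xi$.

It remains to compare $\hat f$ with $f$. Condition on the first $q$ samples of every interval. This fixes all $Y_s$ and $s_x$, and the remaining samples still have distribution $N(0,\Sigma_J)$. Because $\mathrm{tr}\,Q_x=0$, the conditional mean of $\tilde f_x$ is $f_x$. Moreover, $|\tilde f_x|$ is bounded by a sum of squares of centered Gaussians whose total mean is at most $2S+2$. Its $L_2$ norm is therefore at most $\sqrt3(2S+2)\le7S$. By Lemma~\ref{lem:loads} and the Cauchy--Schwarz inequality, $|\E\hat f_x-\E f_x|\le7S\sqrt\xi$. Now take expectations in \eqref{eq:true} and apply \eqref{eq:xi}.
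\end{proof}

\section{Rows from a finite domain}

Figure~\ref{fig:rows} uses the monitor to drive a multiplicative update. Each phase approximates a portion of the data and passes the rest on. The public vector $c^j$ records how much of each $x$ is left.

\begin{figure}[ht]
\begin{boxedminipage}{\textwidth}
{\bf Input:} Data set $h$, bound $m$, privacy parameters $\eps,\delta$.
\begin{enumerate}
\item For each $\eta\in\mathcal H$, let $c^1$ be the all-ones vector. For $j=1,\dots,\ell$:
\begin{enumerate}
\item Let $h^j=c^jh$, and let $w^1_x=1/N$ for all $x$.
\item For $r=1,\dots,T$, run the monitor on $(h^j,w^r,\eta)$ to get $(\theta^r,\hat f^r)$, and set $w^{r+1}=w^r(1+\kappa\hat f^r-\kappa^2)$.
\item Set $\bar\theta^j=\frac1T\sum_r\theta^r$, \ $u^j=\frac1T\sum_r\theta^rw^r$ \ and \ $c^{j+1}=c^j(1-\bar\theta^j)$.
\end{enumerate}
Let $Z_\eta=M(u^1+\dots+u^\ell)$.
\item Compute $w$ from the matrices $Z_\eta$ by Lemma~\ref{lem:combine}.
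\end{enumerate}
{\bf Output:} Weights $w\in\R^X_{\ge0}$.
\end{boxedminipage}
\caption{Privacy-preserving spectral approximation for rows}\label{fig:rows}
\end{figure}

\begin{lemma}\label{lem:priv}
The algorithm in Figure~\ref{fig:rows} is $(\eps,\delta)$-differentially private.
\end{lemma}

\begin{proof}
Let the transcript be the list of all published Gaussian samples. The output is a function of the transcript. At every moment, so are the current $c^j$, $w^r$ and $X_s$.

Let $h,h'$ be neighbors that differ at $x$, and fix a prefix of the transcript. The two inputs give the same $E_s$ if $x\notin X_s$. Otherwise their matrices $E_s$ differ as in Lemma~\ref{lem:sens}. Write $\Sigma_J=VV^T+I/\ell$, where $V$ consists of the matrices $\phi(E_s)$, $s\in J$, placed side by side. Define $V'$ likewise for $h'$. Then $\|V-V'\|_F^2\le b_J/\ell$, where
\[
b_J=24\beta^2\ell\sum_{s\in J:\ x\in X_s}\ip{P_x}{Y_s}
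\]
and $Y_s$ is computed from $h$. Assign the charge $2qb_J$ to the batch of samples for $J$. This charge is determined before the batch is drawn.

Put $\rho=\eps^2/(72\ln(2/\delta))$ and $\gamma=2\ln(2/\delta)/\eps$, and run the algorithm on $h$. One call of the monitor has total charge $48q\beta^2\ell^2p_x$. By Lemma~\ref{lem:loads} and \eqref{eq:xi}, with probability at least $1-\delta/2$ we have $p_x\le14$ in every call. In that case the total of all charges is at most
\[
\sum_{\eta\in\mathcal H}\ell T\cdot672\,q\beta^2\ell^2\le\frac{672\cdot4001}{7000^2}\cdot\frac{\eps^2}q\le\frac{\eps^2}{18q}\le\rho .
\]

Let $\mathcal L$ be the privacy loss accumulated before the first batch that would take the total charge above $\rho$. Every batch counted in $\mathcal L$ has $b_J\le\rho/(2q)\le1/(144\gamma^2)$. By Lemma~\ref{lem:gauss}, the stopped process $\exp(\gamma\cdot\text{loss}-18\gamma^2\cdot\text{charge})$ is a supermartingale. Therefore
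\[
\Pr\{\mathcal L>\eps\}\le e^{18\gamma^2\rho-\gamma\eps}=\delta/2 .
\]
The full privacy loss equals $\mathcal L$ except with probability $\delta/2$, which proves the lemma.
\end{proof}

\begin{theorem}[Approximation for rows]\label{thm:rows}
Let $X$ be a set of $N$ vectors in the unit ball of $\R^n$. There is an $(\eps,\delta)$-differentially private algorithm, running in time $\mathrm{poly}(N,m,n)$, whose output $w\ge0$ satisfies with probability $9/10$
\[
\err(h,w)=O\left(\frac{\log^{1/4}(Nm)\,\log^2m\,\sqrt{\log(m/\delta)}}{\sqrt\eps}\right).
\]
\end{theorem}

\begin{proof}
If $\ln(1/\delta)>m$, output $w=0$. Otherwise run the algorithm in Figure~\ref{fig:rows}. It takes polynomial time, and it is private by Lemma~\ref{lem:priv}.

Fix $\eta$ and a phase $j$, and condition on $h^j$. Consider the potential
\[
\Phi(w)=|w|-\sum_xh^j_x\ln w_x .
\]
Initially $\Phi(w^1)=1+|h^j|\ln N$. Minimizing over each coordinate and using $h^j_x\le m$ shows that $\Phi\ge-|h^j|\ln m$ always.

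The numbers $y_x=\kappa\hat f^r_x-\kappa^2$ satisfy $|y_x|\le25\kappa\le1/2$. So the weights stay positive, and $-\ln(1+y_x)\le-y_x+y_x^2$. This gives
\[
\Phi(w^{r+1})-\Phi(w^r)\le-\kappa\ip{h^j-w^r}{\hat f^r}-\kappa^2|w^r|+626\kappa^2|h^j| .
\]
Let $R^r$ be the value of $R$ in call $r$. When we apply \eqref{eq:mon2}, the terms in $|w^r|$ cancel:
\[
\E\bigl[\Phi(w^{r+1})-\Phi(w^r)\bigr]\le-\kappa\,\E\bigl[SR^r+2\eta\ip{h^j}{1-\theta^r}\bigr]+627\kappa^2|h^j| .
\]
Let $\bar R^j=\frac1T\sum_rR^r$, and note that $\ip{h^j}{1-\bar\theta^j}=|h^{j+1}|$. Summing over $r$,
\[
\E\bigl[S\bar R^j+2\eta|h^{j+1}|\bigr]\le\frac{1+|h^j|\ln(Nm)}{\kappa T}+627\kappa|h^j|\le\eta(|h^j|+1).
\]
Since $S\ge m$, we get $\E\bar R^j\le1$. We also get $\E|h^{j+1}|\le(\E|h^j|+1)/2$, so the final remainder $h^{\ell+1}=c^{\ell+1}h$ has $\E|h^{\ell+1}|\le2$.

Now average \eqref{eq:mon1} over $r$ and sum over $j$. Let $u=\sum_ju^j$. Since $\sum_j\bar\theta^jh^j=h-h^{\ell+1}$,
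\[
\pm M(h-u)\preceq\eta M(h+u)+t_\eta I,\qquad\text{where}\quad t_\eta=\ell\alpha+\sum_j\bar R^j+|h^{\ell+1}| .
\]
As $\eta\le1/2$, this implies $M(u)\preceq3M(h)+2t_\eta I$. Hence $\pm(M(h)-Z_\eta)\preceq4\eta M(h)+2t_\eta I$.

The random parts of the $t_\eta$ have total expectation at most $\ell(\ell+2)$. By Markov's inequality, with probability $9/10$ condition \eqref{eq:combine} holds with
\[
\tau=\max_\eta2\eta t_\eta=O\bigl(q\ell^4\sqrt{\ln(Nm)}/\eps\bigr).
\]
The theorem follows from Lemma~\ref{lem:combine}.
\end{proof}

\section{Arbitrary positive semidefinite contributions}\label{sec:psd}

We now allow any matrices $0\preceq M_x\preceq I$. This section does not use the previous two. We first assume a public bound $M(h)\preceq\Lambda I$ and achieve spectral error about $\sqrt\Lambda$. We then remove the assumption.

\subsection{Sums of bounded norm}

A \emph{signed vector} is a pair $z=(z^+,z^-)$ of vectors in $\R^X_{\ge0}$. We index its $2N$ coordinates by $c$ and write
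\begin{gather*}
|z|=|z^+|+|z^-|,\qquad H(z,z')^2=\sum_c\bigl(\sqrt{z_c}-\sqrt{z'_c}\bigr)^2,\\
\Ms(z)=M(z^+-z^-),\qquad \Ma(z)=M(z^++z^-).
\end{gather*}
Let $L=\lceil C_2\ln(Nnm/\delta)\rceil$ for a large absolute constant $C_2$, and suppose $\Lambda\ge L^{17}$. Set
\begin{gather*}
G=4L^3,\qquad \sigma=5000L^8,\qquad \Gamma=5L^2\sqrt\Lambda,\qquad \zeta=10^{-5},\\
\rho_j=(3/4)^jm,\qquad \Lambda_j=(3j+1)\Lambda,\qquad a_j=6jL^8\sqrt\Lambda .
\end{gather*}
In round $j$ we hold a public estimate $Z_j$. For $i\ge0$, let $\mathcal C_i$ be the set of pairs $(z,u)$, with $z$ a signed vector and $u\in\R^X_{\ge0}$, such that
\[
|z|\le\rho_j,\quad \Ma(z)\preceq\Lambda_jI,\quad M(u)\preceq(\Lambda+i\Gamma)I,\quad \|M(u)-Z_j-\Ms(z)\|_2\le a_j+i\Gamma .
\]
These sets are convex and public. The data enters only through the objective
\[
F_h(z,u)=\sum_cz_c\ln(z_c/\rho_j)+10L\,|h-u| ,
\]
which is jointly convex in $(h,z,u)$. Its first term lies in $[-\rho_jL,0]$ when $|z|\le\rho_j$. The algorithm is given in Figure~\ref{fig:psd}.

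\begin{figure}[ht]
\begin{boxedminipage}{\textwidth}
{\bf Input:} Data set $h$, bounds $m$ and $\Lambda$, parameter $\delta$.

Let $Z_0=0$. For $j=0,1,\dots$, as long as $\rho_j>1$:
\begin{enumerate}
\item Pick $i\in\{1,\dots,L^6\}$ uniformly. Assign the individuals independently and uniformly to $G$ groups. Let $h^g$ be $G$ times the histogram of group $g$.
\item For each $g$, deterministically compute $(z^g,u^g)\in\mathcal C_i$ minimizing $F_{h^g}$ to within $\zeta$.
\item For each $c$, sort the values $z^g_c$ as $z_c^{(1)}\le\dots\le z_c^{(G)}$, put $z_c^{(G+1)}=\rho_j$, and let
\[
y_c=\tfrac12\max_{G/4\le t\le G+1}e^{-(t-G/4)/L^2}z_c^{(t)} .
\]
\item Publish independent $\hat y_c\sim\sigma\cdot\mathrm{Poisson}(y_c/\sigma)$, and set $Z_{j+1}=Z_j+\Ms(\hat y)$.
\end{enumerate}
{\bf Output:} The last matrix $Z_j$.
\end{boxedminipage}
\caption{Privacy-preserving approximation of a sum of bounded norm}\label{fig:psd}
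\end{figure}

Step 2 can be carried out by the ellipsoid method. We first look for a point of $\mathcal C_i$ with inverse polynomial slack in every constraint, and output $0$ if we find none. This test uses no private data. Such a point exists whenever $\mathcal C_0$ is nonempty: shrink a point of $\mathcal C_0$ slightly and add a small positive amount to each coordinate.

\begin{lemma}\label{lem:convex}
For every $g$ and every $(z,u)\in\mathcal C_i$,
\[
H(z,z^g)^2\le4\bigl(F_{h^g}(z,u)-F_{h^g}(z^g,u^g)\bigr)+8\zeta .
\]
\end{lemma}

\begin{proof}
The function $t\ln t$ has second derivative $1/t$. So the average of its values at $a$ and $b$ exceeds its value at the midpoint by at least $(a-b)^2/(8\max\{a,b\})\ge(\sqrt a-\sqrt b)^2/8$. The midpoint of $(z,u)$ and $(z^g,u^g)$ lies in $\mathcal C_i$. Therefore
\[
F_{h^g}(z^g,u^g)-\zeta\le\tfrac12F_{h^g}(z,u)+\tfrac12F_{h^g}(z^g,u^g)-\tfrac18H(z,z^g)^2 .\qedhere
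\]
\end{proof}

\begin{lemma}\label{lem:psdpriv}
The algorithm in Figure~\ref{fig:psd} is $(1,\delta)$-differentially private, whether or not $M(h)\preceq\Lambda I$.
\end{lemma}

\begin{proof}
There are at most $L$ rounds, so it suffices to show that each is $(1/L,\delta/L)$-private given $Z_j$. Take neighboring inputs. Condition on $i$ and on a common assignment to groups. Only one group $g$ differs, and its objective changes by at most $10LG$ at every point. By Lemma~\ref{lem:convex}, its two solutions satisfy
\[
H(z^g,z'^g)^2\le4(20LG+\zeta)+8\zeta\le321L^4 .
\]
Each order statistic of a list is $1$-Lipschitz in each entry. Applying this to the square roots gives $H(y,y')\le H(z^g,z'^g)$.

Changing one entry also shifts the order statistics by at most one position, so $z'^{(t)}_c\le z_c^{(t+1)}$ for $t\le G$. The term $t=G+1$ is the same positive number for both inputs. Hence $y'_c\le e^{1/L^2}y_c$, and the same holds with $y$ and $y'$ exchanged.

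Lemma~\ref{lem:poisson} with $\gamma=L^2$ now gives $\E_\pi(\pi/\pi')^\gamma\le\exp(14\cdot321L^8/\sigma)\le e$. So the privacy loss exceeds $1/L$ with probability at most $e^{1-L}\le\delta/L$.
\end{proof}

\begin{lemma}\label{lem:psdacc}
If $M(h)\preceq\Lambda I$, then with probability at least $1-L^{-3}$ the output $Z$ satisfies $\|Z-M(h)\|_2\le7L^9\sqrt\Lambda$.
\end{lemma}

\begin{proof}
Call a signed vector $z$ a \emph{witness} for round $j$ if
\[
|z|\le\rho_j,\qquad \Ma(z)\preceq\Lambda_jI,\qquad \|M(h)-Z_j-\Ms(z)\|_2\le a_j .
\]
The pair $(h,0)$ is a witness for round $0$. A witness at termination gives error at most $a_j+1\le7L^9\sqrt\Lambda$. We show that if round $j$ has a witness, then so does round $j+1$, except with probability $10^4L^{-5}+2n(G+2)e^{-L}\le L^{-4}$. Write $\rho=\rho_j>1$.

\emph{The groups agree.}
Let $V_i$ be the minimum of $F_h$ over $\mathcal C_i$. A witness together with $u=h$ is a point of $\mathcal C_0$. Thus $0\ge V_0\ge V_1\ge\dots\ge-\rho L$. Except with probability $10^4L^{-5}$, the chosen $i$ therefore has
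\[
V_{i-1}-V_i\le10^{-4}\rho .
\]
Let $(z^*,u^*)$ attain $V_{i-1}$. Write $u^*=\theta h+v$, where $\theta\in[0,1]^X$, $\theta h=\min(u^*,h)$ and $v=(u^*-h)_+$. Then $|h-u^*|=\ip h{1-\theta}+|v|$.

The vector $\theta$ does not depend on the assignment to groups. By Fact~\ref{fact:bern}, except with probability $2nGe^{-L}$, every group satisfies
\[
\|M(\theta h^g)-M(\theta h)\|_2\le2\sqrt{G\Lambda L}+GL\le\Gamma .
\]
In this case $(z^*,\theta h^g+v)\in\mathcal C_i$ for all $g$. Since $\avg_gh^g=h$, we have $\avg_gF_{h^g}(z^*,\theta h^g+v)\le V_{i-1}$.

Let $(\bar z,\bar u)=\avg_g(z^g,u^g)$, which lies in $\mathcal C_i$. By joint convexity and near-optimality,
\begin{equation}\label{eq:sandwich}
V_i\le F_h(\bar z,\bar u)\le\avg_gF_{h^g}(z^g,u^g)\le V_{i-1}+\zeta .
\end{equation}
Lemma~\ref{lem:convex} now gives $\avg_gH(z^*,z^g)^2\le4(V_{i-1}-V_i)+8\zeta\le4.8\cdot10^{-4}\rho$. By the Cauchy--Schwarz inequality, $|z^g-z^*|\le2\sqrt\rho\,H(z^*,z^g)$. Hence
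\[
\omega:=\avg_g|z^g-z^*|\le0.044\rho .
\]
From \eqref{eq:sandwich} we also get $10L|h-\bar u|\le\rho L+\zeta$, so $|h-\bar u|\le0.101\rho$.

\emph{The quantile captures a constant fraction of the mass.}
Let $y^\circ=\min(y,\bar z)$. Since $\bar z_c\ge\frac12z_c^{(G/2)}$, the terms with $t\le G/2$ in the definition of $y_c$ are at most $\bar z_c$. The other terms are at most $me^{-L}$. Thus $|y-y^\circ|\le2Nme^{-L}\le1$.

Both $y_c$ and $\bar z_c$ are at least $\frac12z_c^{(G/4)}$. At least a quarter of the groups have $z_c^g\le z_c^{(G/4)}$, so $z_c^{(G/4)}\ge z_c^*-4\avg_g|z^g_c-z^*_c|$. Summing over $c$,
\[
|\bar z-y^\circ|=|\bar z|-|y^\circ|\le|z^*|+\omega-\tfrac12(|z^*|-4\omega)\le0.632\rho .
\]

\emph{The next witness.}
Define
\[
z=(\bar z-y^\circ)+\bigl((h-\bar u)_+,(\bar u-h)_+\bigr).
\]
Then $|z|\le0.733\rho\le\rho_{j+1}$. Since $i\Gamma\le5L^8\sqrt\Lambda\le\Lambda$,
\[
\Ma(z)\preceq\Ma(\bar z)+M(h)+M(\bar u)\preceq(\Lambda_j+3\Lambda)I=\Lambda_{j+1}I .
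\]
Finally,
\[
M(h)-Z_{j+1}-\Ms(z)=\bigl(M(\bar u)-Z_j-\Ms(\bar z)\bigr)+\Ms(y^\circ-y)+\Ms(y-\hat y).
\]
The first term has norm at most $a_j+5L^8\sqrt\Lambda$, and the second has norm at most $1$. For the third, note that $\Ma(y)\preceq(\Lambda_j+1)I$, and apply Fact~\ref{fact:bern} to each sign. Except with probability $4ne^{-L}$, its norm is $O(L^5\sqrt\Lambda+L^9)$. The total is at most $a_{j+1}$, so $z$ is a witness.
\end{proof}

\begin{corollary}\label{cor:core}
For every $\Lambda>0$ there is a polynomial time $(\eps,\delta)$-differentially private algorithm with the following guarantee. If $M(h)\preceq\Lambda I$, its output $Z$ satisfies $\|Z-M(h)\|_2\le15L^9\sqrt{\Lambda/\eps}$ with probability at least $1-2L^{-3}$.
\end{corollary}

\begin{proof}
Let $p=\eps/2$. If $p\Lambda<L^{17}$, output $0$. Otherwise keep each individual with probability $p$ to get $h'$. Run the algorithm in Figure~\ref{fig:psd} on $h'$ with the bound $2p\Lambda$, and divide its output by $p$. Privacy follows from Fact~\ref{fact:amp} and Lemma~\ref{lem:psdpriv}. By Fact~\ref{fact:bern}, except with probability $2ne^{-L}$ we have $\|M(h')-pM(h)\|_2\le3\sqrt{p\Lambda L}\le p\Lambda$. Then Lemma~\ref{lem:psdacc} applies, and the error is at most $(7L^9\sqrt{2p\Lambda}+3\sqrt{p\Lambda L})/p$.
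\end{proof}

\subsection{Removing the bound on the norm}

\begin{theorem}[Approximation for positive semidefinite sums]\label{thm:psd}
For any $N$ public $n\times n$ matrices $0\preceq M_x\preceq I$ there is an $(\eps,\delta)$-differentially private algorithm, running in time $\mathrm{poly}(N,m,n,\log(1/\delta))$, whose output $w\ge0$ satisfies with probability $9/10$
\[
\err(h,w)=O\bigl(\log^{10}(Nnm/\delta)/\sqrt\eps\,\bigr).
\]
\end{theorem}

We have not tried to optimize the exponent.

\begin{proof}
We may assume $\eps\ge1/m$, since otherwise $w=0$ suffices. We call Corollary~\ref{cor:core} $\ell(\ell+1)$ times, each time with $\eps$ and $\delta$ divided by this number. The algorithm is then private by composition. Each call has error $a\sqrt\Lambda$, where $1\le a=O(\log^{10}(Nnm/\delta)/\sqrt\eps)$. The failure probabilities sum to less than $1/10$, and we assume that no call fails.

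Fix $\eta\in\mathcal H$ and let $\Lambda=4a^2/\eta^2$. We maintain a public matrix $K\succeq M(h)+\Lambda I$, starting from $K=(m+\Lambda)I$. If the public condition $K\succeq\Lambda I$ ever fails, we stop and output $0$. The matrices
\[
\tilde M_x=\Lambda K^{-1/2}M_xK^{-1/2}
\]
satisfy $0\preceq\tilde M_x\preceq I$ and $\tilde M(h)\preceq\Lambda I$. Apply Corollary~\ref{cor:core} to them to get $\tilde Z$, and let $Z=K^{1/2}\tilde ZK^{1/2}/\Lambda$. Then
\[
\pm(Z-M(h))\preceq\tfrac\eta2K .
\]
Replace $K$ by $K'=Z+\frac\eta2K+\Lambda I$. This matrix satisfies
\[
M(h)+\Lambda I\preceq K'\preceq M(h)+\Lambda I+\tfrac12K .
\]
After $\ell$ replacements, $K\preceq2M(h)+3\Lambda I$. One more call gives a matrix $Z_\eta$ with $\pm(Z_\eta-M(h))\preceq\eta M(h)+(6a^2/\eta)I$. Now apply Lemma~\ref{lem:combine} with $\tau=6a^2$.
\end{proof}

\section{Privacy-preserving low rank approximations}\label{sec:lra}

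Low rank approximations of every rank follow from a single release by post-processing.

\begin{corollary}
Suppose $B$ has error $\Delta$ with respect to $A$, and let $\Pi_k$ project onto the top $k$ right singular vectors of $B$. Then $|\sigma_i(A)-\sigma_i(B)|\le\Delta$ for all $i$, and for all $k$,
\[
\|A-A\Pi_k\|_2\le\|A-A_k\|_2+2\Delta,\qquad\|A-A\Pi_k\|_F\le\|A-A_k\|_F+2\sqrt k\,\Delta .
\]
\end{corollary}

\begin{proof}
The first claim follows from the min-max characterization of singular values. For a unit vector $v\in\ker\Pi_k$ we have $\|Av\|\le\sigma_{k+1}(B)+\Delta\le\sigma_{k+1}(A)+2\Delta$. This is the spectral bound.

Let $\Pi^*$ project onto the top $k$ right singular vectors of $A$, and let $P_0$ project onto $\ker\Pi_k\cap\ker\Pi^*$. Then $I-\Pi_k=P_0+P_1$ and $I-\Pi^*=P_0+P_1^*$, where $P_1,P_1^*$ are projectors of rank at most $k$ orthogonal to $P_0$. Since $\Pi_k$ is optimal for $B$, we have $\|BP_1\|_F\le\|BP_1^*\|_F$.

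For any projector $P$ of rank at most $k$, applying \eqref{eq:goal} to an orthonormal basis of its range gives $\bigl|\|AP\|_F-\|BP\|_F\bigr|\le\sqrt k\Delta$. Hence $\|AP_1\|_F\le\|AP_1^*\|_F+2\sqrt k\Delta$, and
\[
\|A-A\Pi_k\|_F=\sqrt{\|AP_0\|_F^2+\|AP_1\|_F^2}\le\sqrt{\|AP_0\|_F^2+\|AP_1^*\|_F^2}+2\sqrt k\,\Delta .
\]
The last square root is $\|A-A_k\|_F$.
\end{proof}

\begin{corollary}[Sparse rows]
Suppose the rows of $A$ are arbitrary vectors in the unit ball with at most $d$ nonzero entries. Then error $\tilde O((d\log(nm))^{1/4}/\sqrt\eps)$ is achievable with probability $9/10$ under $(\eps,\delta)$-differential privacy, in time $(nm)^{O(d)}$.
\end{corollary}

\begin{proof}
Round each entry toward zero to a multiple of $1/\sqrt{md}$. This changes $A$ by at most $1$ in Frobenius norm. The rounded rows lie in a public set of at most $(n(2\sqrt{md}+1))^d$ vectors in the unit ball. Apply Theorem~\ref{thm:rows}.
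\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BBG18} B. Balle, G. Barthe, M. Gaboardi. Privacy amplification by subsampling: tight analyses via couplings and divergences. NeurIPS 2018.
\bibitem{BBDS12} J. Blocki, A. Blum, A. Datta, O. Sheffet. The Johnson--Lindenstrauss transform itself preserves differential privacy. FOCS 2012.
\bibitem{BLR08} A. Blum, K. Ligett, A. Roth. A learning theory approach to non-interactive database privacy. STOC 2008.
\bibitem{BUV14} M. Bun, J. Ullman, S. Vadhan. Fingerprinting codes and the price of approximate differential privacy. STOC 2014.
\bibitem{CSS11} T.-H. H. Chan, E. Shi, D. Song. Private and continual release of statistics. ACM TISSEC, 2011.
\bibitem{dN25} T. d'Orsi, G. Novikov. Tight differentially private PCA via matrix coherence. arXiv:2510.26679.
\bibitem{DNPR10} C. Dwork, M. Naor, T. Pitassi, G. Rothblum. Differential privacy under continual observation. STOC 2010.
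\bibitem{DR14} C. Dwork, A. Roth. The algorithmic foundations of differential privacy. Found. Trends Theor. Comput. Sci., 2014.
\bibitem{DSS15} C. Dwork, A. Smith, T. Steinke, J. Ullman, S. Vadhan. Robust traceability from trace amounts. FOCS 2015.
\bibitem{DTTZ14} C. Dwork, K. Talwar, A. Thakurta, L. Zhang. Analyze Gauss: optimal bounds for privacy-preserving principal component analysis. STOC 2014.
\bibitem{EKK26} M. Eli\'a\v s, G. Kamath, J. Kulkarni, G. Z. Li, J. Liu, S. Mahabadi, P. Peng, J. Tarnawski, H. Xu, Z. Zou. Polynomial-time differentially private synthetic graph release with nearly-linear additive error. arXiv:2611.06670.
\bibitem{EKKL20} M. Eli\'a\v s, M. Kapralov, J. Kulkarni, Y. T. Lee. Differentially private release of synthetic graphs. SODA 2020.
\bibitem{FLP26} C. Fan, J. Liu, P. Peng, H. Xu, Z. Zou. Private approximation of graph spectra and cuts via spectral amplifiers. arXiv:2607.18846.
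\bibitem{FZ21} V. Feldman, T. Zrnic. Individual privacy accounting via a R\'enyi filter. NeurIPS 2021.
\bibitem{PREM25} B. Ghazi, C. Guzm\'an, P. Kamath, A. Knop, R. Kumar, P. Manurangsi, S. Sachdeva. PREM: privately answering statistical queries with relative error. arXiv:2502.14809.
\bibitem{GLM10} A. Gupta, K. Ligett, F. McSherry, A. Roth, K. Talwar. Differentially private combinatorial optimization. SODA 2010.
\bibitem{HP14} M. Hardt, E. Price. The noisy power method: a meta algorithm with applications. NIPS 2014.
\bibitem{HR12} M. Hardt, A. Roth. Beating randomized response on incoherent matrices. STOC 2012.
\bibitem{HR13} M. Hardt, A. Roth. Beyond worst-case analysis in private singular vector computation. STOC 2013.
\bibitem{HRo10} M. Hardt, G. Rothblum. A multiplicative weights mechanism for privacy-preserving data analysis. FOCS 2010.
\bibitem{KLSU19} G. Kamath, J. Li, V. Singhal, J. Ullman. Privately learning high-dimensional distributions. COLT 2019.
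\bibitem{KPST26} S. Kumar, S. Pandey, P. Sarkar, K. Tian. On the curse of dimensionality in private sparse covariance estimation and PCA. arXiv:2606.21951.
\bibitem{LNEN26} D. V. Le, T. D. Nguyen, A. Ene, H. L. Nguyen. Differentially private preconditioned power iteration method for principal component analysis that adapts to the coherence. arXiv:2610.36691.
\bibitem{LMP13} M. Li, G. Miller, R. Peng. Iterative row sampling. FOCS 2013.
\bibitem{LM26} C. Liu, B. Meng. Tight bounds for differentially private cut release. arXiv:2611.19538.
\bibitem{NEN26} T. D. Nguyen, A. Ene, H. L. Nguyen. Adaptive power iteration method for differentially private PCA. arXiv:2602.11454.
\bibitem{NTZ13} A. Nikolov, K. Talwar, L. Zhang. The geometry of differential privacy: the sparse and approximate cases. STOC 2013.
\bibitem{NRS07} K. Nissim, S. Raskhodnikova, A. Smith. Smooth sensitivity and sampling in private data analysis. STOC 2007.
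\bibitem{Tro12} J. Tropp. User-friendly tail bounds for sums of random matrices. Found. Comput. Math., 2012.
\bibitem{WX19} D. Wang, J. Xu. Differentially private high dimensional sparse covariance matrix estimation. arXiv:1901.06413.
\end{thebibliography}

\appendix

\section{Privacy of Gaussian and Poisson samples}\label{app:moments}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Let $\Sigma,\Sigma'$ be the two covariances and let $D=V'-V$. Then $\Sigma'-\Sigma=VD^T+DV^T+DD^T$. Moreover $\|\Sigma^{-1/2}V\|_2\le1$ and $\|\Sigma^{-1/2}D\|_F\le\sqrt b$. So the eigenvalues $r_i$ of $\Sigma^{-1/2}(\Sigma'-\Sigma)\Sigma^{-1/2}$ satisfy $\sum_ir_i^2\le(2\sqrt b+b)^2\le9b$. In particular $(\gamma+1)|r_i|\le1/2$. Evaluating the Gaussian integral gives
\[
\E_\pi(\pi/\pi')^\gamma=\prod_i\frac{(1+r_i)^{(\gamma+1)/2}}{(1+(\gamma+1)r_i)^{1/2}}\le\exp\Bigl(\tfrac12(\gamma+1)^2\sum_ir_i^2\Bigr)\le e^{18\gamma^2b}.
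\]
Here we used $t-t^2\le\ln(1+t)\le t$ for $|t|\le1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
It suffices to treat one coordinate. Let $r=\ln(\mu/\mu')$. Summing the Poisson series and using $e^t\le1+t+t^2$ for $|t|\le1$,
\[
\ln\E_\pi(\pi/\pi')^\gamma=\mu\bigl(e^{\gamma r}-1+\gamma(e^{-r}-1)\bigr)\le2\gamma^2\mu r^2 .
\]
For $|r|\le1$ we also have $(\sqrt\mu-\sqrt{\mu'})^2=\mu(1-e^{-r/2})^2\ge\mu r^2/7$.
\end{proof}

\section{The lower bound}\label{app:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $b=\lceil d/\eta^2\rceil$, $r=\lfloor\sqrt d/(400\eps)\rfloor\ge1$ and $m=br$. Take
\[
X=\bigl\{(e_j,u/\sqrt d)/\sqrt2:\ j\in[b],\ u\in\{\pm1\}^d\bigr\}\subset\R^{b+d}.
\]
Suppose for contradiction that $t\le cr/\eta$, where $c=10^{-4}$.

Draw $\mu_1,\dots,\mu_b$ independently and uniformly from $[-1,1]^d$. For each $j$, draw $r$ sign vectors $u_{j1},\dots,u_{jr}$ with independent coordinates and mean $\mu_j$. Let $A$ have the corresponding $m$ rows. Let $U$ be the $b\times d$ matrix whose $j$th row is $\frac1r\sum_iu_{ji}$. The top left block of $A^TA$ is $\frac r2I$, and its off-diagonal block is $rU/(2\sqrt d)$. The diagonal entries of its bottom right block equal $br/(2d)$.

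\emph{Accuracy lets us estimate $U$.}
Suppose the algorithm succeeds, and let $F$ be the off-diagonal block of $Z-A^TA$. Apply the guarantee to the vectors $(y,\pm\lambda e_l)$ with $y$ a unit vector. Subtract the two results and optimize over $\lambda$ and $y$. This gives, for every column $l$,
\[
\|Fe_l\|^2\le\Bigl(\frac{\eta r}2+t\Bigr)\Bigl(\frac{\eta br}{2d}+t\Bigr)\le\frac{3cr}{2\eta}\cdot\frac{\eta br}d ,
\]
where we used $\eta^2\le c$ and $b/d\ge\eta^{-2}$. Multiply the off-diagonal block of $Z$ by $2\sqrt d/r$, clip its entries to $[-1,1]$, and call the result $\hat U$. On success, the mean squared entry of $\hat U-U$ is at most $6c$. Including the failure event, the expected mean absolute entry is at most $\sqrt{6c}+0.2<0.225$. Since $\E U_{jl}^2\ge1/3$, we get $\sum_{j,l}\E[\hat U_{jl}U_{jl}]\ge bd/10$.

Define the scores $W_{ji}=\ip{\hat U_j}{u_{ji}-\mu_j}$. Under the uniform prior, $\E[\mu_{jl}\mid A]=rU_{jl}/(r+2)$. Given $A$, the output is independent of the $\mu_j$. Therefore
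\begin{equation}\label{eq:score}
\sum_{j,i}\E W_{ji}=\frac{2r}{r+2}\sum_{j,l}\E[\hat U_{jl}U_{jl}]\ge\frac{bd}{15}.
\end{equation}

\emph{Privacy keeps the scores small.}
Let $W'_{ji}$ be the same score when the algorithm is instead given an independent copy of the row $u_{ji}$. Then $\E W'_{ji}=0$ and $\E|W'_{ji}|\le\sqrt d$. Replacing a row takes two neighboring steps. So the laws of $W_{ji}$ and $W'_{ji}$ satisfy the privacy inequalities with parameters $(2\eps,(1+e)\delta)$. Both variables lie in $[-2d,2d]$. Integrating the tails of their positive and negative parts gives
\[
\E W_{ji}\le(e^{2\eps}-1)\sqrt d+4d(1+e)\delta\le22\eps\sqrt d .
\]
Together with \eqref{eq:score}, this yields $r\ge\sqrt d/(330\eps)$, which contradicts the choice of $r$. Hence $t>cr/\eta=\Omega(\sqrt d/(\eps\eta))$.
\end{proof}

\end{document}
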